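# Jet mass corrections without a dynamical jet mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** I extend the combined target and jet mass corrections of collinear factorization to the transverse spin structure function $g_T=g_1+g_2$, and obtain the two lowest moments of the required jet function from QCD. The zeroth moment is the "jet mass", so far taken to be a free parameter of order 100 MeV. I show that it equals the current quark mass, which removes the proposed unsuppressed transversity term in $g_2$. The first moment is fixed by the quark condensate. It gives a jet mass correction of order $\alpha_s\langle\bar\psi\psi\rangle/(MQ^2)$ with no adjustable parameter.

---

Much of what is known about quark distributions at large momentum fraction comes from deep inelastic scattering (DIS) at large Bjorken $x_B$ and moderate $Q^2$. This is especially true of the spin-dependent distributions. In that region neither the target mass $M$ nor the invariant mass of the current jet is negligible, and power corrections remain a central issue in global fits [1]. Target mass corrections can be computed from the parton distribution functions (PDFs). Jet mass corrections (JMC) involve a property of the QCD vacuum, which so far has been modeled. In this note I calculate the JMC to $g_T$, where the question is most pressing because the effect has been predicted to survive at large $Q^2$.

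Target mass corrections were first obtained in the operator product expansion (OPE) [2]. They were later formulated in collinear factorization with the correct support in $x_B$ [3,4]. In Refs. [3,5] the struck quark of the unpolarized handbag diagram was also replaced by a jet, whose mass distribution is the spectral function of a vacuum quark propagator (see also [6]). A toy model was used to estimate the effect.

Accardi and Bacchetta then observed that the same propagator has a chirality-flipping part, which couples to the transversity PDF $h_1$ [7]. For a quark of current mass $m$ they found the additional term

$$
\delta g_2=\frac12\sum_f e_f^2\,\frac{M_j-m}{M}\,\frac{h_1^f(x_B)}{x_B}, \tag{1}
$$

with a jet mass $M_j$ estimated at 10–100 MeV. This term is not suppressed at large $Q^2$, and it breaks the Burkhardt–Cottingham sum rule [8]. Accardi and Signori related $M_j$ to twist-3 fragmentation functions and proposed $M_j-m$ as a measurable order parameter of chiral symmetry breaking [9]. Accardi, Costa and Signori found that $M_j$ is the integral of the scalar spectral function of the quark propagator in any gauge [10]. Its value was left open in these works.

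Two older results on the ordinary, gauge-dependent propagator are close to what follows. In covariant gauges, equal-time anticommutators tie its scalar spectral function to the Lagrangian mass. This relation goes back to Lehmann and was derived in QCD by Lowdon [11]. Also, the dynamical mass function is known to fall as $\langle\bar\psi\psi\rangle/p^2$, with a gauge-dependent coefficient [12]. Together with Ref. [10] these facts point to $M_j=m$, but to my knowledge that conclusion has not been drawn. I derive it directly for the correlator with lightlike Wilson lines, and extend it to the quark–gluon–quark correlator. I then compute the gauge-invariant term that replaces Eq. (1).

Let $v^\pm=(v^0\pm v^3)/\sqrt2$, and choose a frame in which the target momentum $p$ and the photon momentum $q$ have no transverse components. Then

$$
q^+=-\xi p^+,\qquad q^-=\frac{Q^2}{2\xi p^+},\qquad \xi=\frac{2x_B}{1+\sqrt{1+4x_B^2M^2/Q^2}} .
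$$

The color-averaged jet correlator is [7,10]

$$
\begin{aligned}
\Xi(l)&=\frac{\mathrm{tr}_c}{N_c}\int d^4z\,e^{il\cdot z}\langle0|U(z)\psi(z)\,\bar\psi(0)U^\dagger(0)|0\rangle\\
&=2\pi\,\theta(l^-)\Big[\not\! l\,J(l^2)+\sigma(l^2)+\frac{\gamma^-}{l^-}\,\omega(l^2)\Big],
\end{aligned} \tag{2}
$$

where $U$ is a Wilson line running to infinity along the plus direction $n$. Here $J$ is the jet function $J_2$ of Ref. [5], $\sigma(s)=\sqrt s\,J_1(s)$ in the notation of Ref. [7], and $M_j=\int ds\,\sigma(s)$. The function $\omega$ will not be needed.

At leading order in the hard scattering, the mass-corrected structure functions are

$$
F_T=\frac12\sum_f e_f^2\int_0^{s_{\max}}\!ds\,J(s)\,\varphi_f(\xi_s), \tag{3}
$$

$$
x_B\,\delta g_T=\frac1{2M}\sum_f e_f^2\int_0^{s_{\max}}\!ds\,\big[\sigma(s)-m\,\delta(s)\big]\,h_1^f(\xi_s), \tag{4}
$$

$$
\xi_s=\xi\,(1+s/Q^2),\qquad s_{\max}=Q^2\,\frac{1-x_B}{x_B}=W^2-M^2 .
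$$

The sums run over quarks and antiquarks, $\varphi_f$ is the unpolarized PDF, and $W$ is the hadronic invariant mass. Equation (3) and the limit $s_{\max}$ are those of Refs. [3,5]. Equation (4) is the polarized counterpart, with $\delta g_T$ the addition to the standard twist-3 result. It reduces to Eq. (1) when $s/Q^2$ and $M^2/Q^2$ are neglected.

The main result is that $\sigma$ obeys two sum rules:

$$
\int_0^\infty ds\,\sigma(s)=m, \tag{5}
$$

$$
\int_0^\infty ds\,s\,\sigma(s)=-\kappa,\qquad
\kappa=-\frac{2\pi C_F}{N_c}\,\alpha_s\langle\bar\psi\psi\rangle=\frac{8\pi}{9}\,\alpha_s|\langle\bar\psi\psi\rangle| . \tag{6}
$$

The first holds in the regularized theory with no expansion in the coupling, on the same footing as the normalization $\int ds\,J=1$. The second holds in the chiral limit at lowest order in $\alpha_s$, with $\langle\bar\psi\psi\rangle$ the condensate of one flavor. As usual in the OPE, this moment means the coefficient of $1/l^4$ in the large-$l^2$ expansion of $\int ds\,\sigma(s)/(l^2-s)$.

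When $W^2-M^2$ is large on the hadronic scale, one can expand $h_1(\xi_s)$ in Eq. (4). The zeroth-order term cancels by Eq. (5). In the chiral limit the first-order term gives

$$
\boxed{\;x_B\,\delta g_T=\frac{4\pi\alpha_s\langle\bar\psi\psi\rangle}{9MQ^2}\sum_f e_f^2\;\xi\,\frac{dh_1^f(\xi)}{d\xi}\;} \tag{7}
$$

I now derive Eqs. (4)–(6) in turn.

To obtain Eq. (4), work in the gauge $A^-=0$, where the lightlike Wilson lines equal unity. The handbag diagram for one flavor is

$$
W^{\mu\nu}=\frac{e_f^2}{4\pi}\int dx\,\mathrm{tr}\big[\Phi(x)\gamma^\mu\,\Xi(k+q)\,\gamma^\nu\big],\qquad
\Phi=\frac{p^+}{2}\big[\varphi\,\gamma^-+h_1\,\gamma^-\gamma_5\!\not\! S\,\big], \tag{8}
$$

where $k$ has the single component $k^+=xp^+$ and $S$ is the unit transverse spin vector. The jet momentum $l=k+q$ has $s=l^2=Q^2(x/\xi-1)$. Hence $x=\xi_s$ and $dx=\xi\,ds/Q^2$, and the bound $x\le\xi/x_B$ of Ref. [3] becomes $s\le s_{\max}$. The transverse components of Eq. (8) give Eq. (3).

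For transverse spin, $g_T$ is defined by the antisymmetric part of the hadronic tensor,

$$
W_A^{\mu\nu}=\frac{M g_T}{4\,p\cdot q}\,\mathrm{tr}\big[\gamma_5\!\not\! q\!\not\! S\,\gamma^\mu\gamma^\nu\big].
$$

With this normalization a free quark has $g_T=g_1=\frac12e_f^2\,\delta(1-x_B)$.

I read $g_T$ from the component $W^{+i}$, with $i$ transverse, for the following reason. A jet gluon with polarization $\epsilon$, emitted from the incoming quark spinor $u(k)$, gives at leading power the vertex $\gamma^\mu\gamma^+\!\not\!\epsilon_\perp u/(2k^+)$. This vanishes for $\mu=+$. For $\mu=i$ it couples only to the small components of the jet's quark field, and is of relative order $s/Q^2$. The handbag therefore suffices for $W^{+i}$. The extra emission matters only in the minus component, where it restores current conservation [7].

Set $\tau=\mathrm{tr}[\gamma_5\gamma^-\!\not\! S\gamma^+\gamma^i]$. The definition of $g_T$ and the $h_1\sigma$ term of Eq. (8) give, respectively,

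$$
W^{+i}=-\frac{\xi p^+\tau}{4}\,\frac{Mg_T}{p\cdot q},\qquad
W^{+i}=-\frac{\xi p^+\tau}{4}\,\frac{e_f^2}{Q^2}\int ds\,\sigma(s)\,h_1(\xi_s).
$$

Equating them yields $x_Bg_T=(e_f^2/2M)\int ds\,\sigma\,h_1$. The choice $\sigma=m\,\delta(s)$ reproduces the quark mass term already contained in the standard twist-3 result [7]. Subtracting it gives Eq. (4).

The sum rule (5) follows from light-front quantization [13], with $z^-$ as time. Split the quark field into

$$
\chi=\tfrac12\gamma^+\gamma^-\psi,\qquad \eta=\Pi\psi,\qquad \Pi=\tfrac12\gamma^-\gamma^+ .
$$

Only $\chi$ and $A_\perp$ are dynamical. At $z^-=0$ they satisfy

$$
\{\chi(z),\bar\chi(0)\}=\tfrac12\gamma^+\,\delta(z^+)\,\delta^2(z_\perp),\qquad [A_\perp(z),\bar\chi(0)]=0, \tag{9}
$$

with a unit matrix in color. Multiplying the Dirac equation by $\gamma^-$ gives the constraint

$$
2i\,\frac{\partial\eta}{\partial z^+}=(m+i\!\not\!\! D_\perp)\,\gamma^-\chi . \tag{10}
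$$

Now integrate Eq. (2) over $l^+$ at fixed $l^->0$. This sets $z^-=0$. The reversed product $\langle0|\bar\psi(0)\psi(z)|0\rangle$ has support only at $l^-\le0$, because all states have $P^-\ge0$. It can therefore be added at no cost, which turns the product into an anticommutator.

Project with $\Pi$ on both sides, and use $\bar\chi=\bar\psi\Pi$, $dl^+=ds/2l^-$ and $\mathrm{tr}\,\Pi=2$. The $J$ and $\omega$ terms have no trace, so

$$
\frac{M_j}{l^-}=\frac1{N_c}\int dz^+d^2z_\perp\,e^{il\cdot z}\,\langle0|\,\mathrm{tr}\,\{\eta(z),\bar\chi(0)\}\,|0\rangle\Big|_{z^-=0}, \tag{11}
$$

with the trace taken over spin and color. Under the Fourier transform $i\partial/\partial z^+$ becomes $l^-$, which is nonzero, so the constraint can be inverted without ambiguity. Equations (9) and (10) give

$$
2i\,\frac{\partial}{\partial z^+}\{\eta(z),\bar\chi(0)\}=(m+i\!\not\!\! D_\perp)\,\Pi\;\delta(z^+)\,\delta^2(z_\perp). \tag{12}
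$$

The $\not\!\! D_\perp$ term contains three Dirac matrices, so its trace vanishes for every gluon field. The mass term has trace $2mN_c$. The right side of Eq. (11) is thus $m/l^-$, which proves Eq. (5).

A transverse link at infinity does not change this. It commutes with $\chi$ and equals unity on the support of $\delta^2(z_\perp)$. Nothing was assumed about the vacuum beyond the spectrum condition, so the result applies when chiral symmetry is spontaneously broken. What matters is that gluons couple through a vector current. In a model with a scalar field or a four-quark contact interaction, the constraint has an extra chirality-flipping term whose vacuum value adds to $m$.

The same reasoning applies when the gluon field is displaced by any distance $\lambda$ along the Wilson line:

$$
\{A_\perp(z+\lambda n)\chi(z),\bar\chi(0)\}\big|_{z^-=0}=\tfrac12A_\perp(\lambda n)\,\gamma^+\,\delta(z^+)\,\delta^2(z_\perp). \tag{13}
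$$

The right side has no chirality-flipping part. The chiral-odd quark–gluon–quark jet correlator, integrated over $l^+$, therefore vanishes separately for each sharing of $l^-$ between quark and gluon. Radiative corrections to the photon vertex only reweight this sharing, so they cannot bring back Eq. (1).

One may worry that light-front zero modes escape Eq. (9) and act as an additional mass, as suggested in Ref. [14]. An independent check is provided by an exact lattice inequality, based on the positivity used by Vafa and Witten [15].

Take a lattice Dirac operator with $D^\dagger=-D$ and $\{D,\gamma_5\}=0$, such as the chirally subtracted overlap operator. Take also $m>0$ and a positive measure for the gauge field. Let $\Omega(x)$ be any unitary color matrix built from the links, for instance the transformation to a chosen gauge. The scalar part of the Euclidean propagator is

$$
\sigma_E(p)=\frac1{4N_c}\sum_{a}\Big\langle\,\langle p,a|\,\Omega\,(D+m)^{-1}\Omega^\dagger\,|p,a\rangle\,\Big\rangle ,
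$$

where $|p,a\rangle$ are normalized plane waves, $a$ labels spin and color, and the outer brackets average over gauge fields.

Write $(D+m)^{-1}=(m-D)(m^2+D^\dagger D)^{-1}$. The term with $D$ in the numerator anticommutes with $\gamma_5$ and drops out of the spin sum. The other term is a positive operator, so $\sigma_E(p)\ge0$. Summing over $p$ gives a complete trace, from which $\Omega$ cancels. In infinite volume,

$$
\int\frac{d^4p}{(2\pi)^4}\,\sigma_E(p)=\frac{|\langle\bar\psi\psi\rangle|}{4N_c}.
$$

Let $\overline M(P)$ be the average of $p^2\sigma_E(p)$, with weight $d^4p/p^2$, over a shell $P<|p|<2P$ inside the Brillouin zone. The shell has $\int d^4p/[(2\pi)^4p^2]=3P^2/16\pi^2$. Therefore

$$
0\le\overline M(P)\le\frac{4\pi^2}{3N_c}\,\frac{|\langle\bar\psi\psi\rangle|}{P^2}. \tag{14}
$$

A spectral representation implies that $\overline M(P)$ tends, at large $P$, to the integral of the scalar spectral function in the chosen gauge. By Eq. (60) of Ref. [10], that integral is $M_j$. In the chiral limit the bare condensate depends on the lattice spacing only logarithmically. Choosing $P$ as a fixed small fraction of the cutoff, Eq. (14) then forces $\overline M$ to zero as the square of the lattice spacing, up to logarithms. Logarithmic renormalization factors cannot compensate this power.

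I turn to Eq. (6). For $m=0$, a subgraph with large momentum $l$ conserves chirality. The scalar part of the propagator thus needs at least two quark lines ending in the vacuum, and the lowest available operator is $\bar\psi\psi$. At lowest order the quark converts into a gluon of momentum $l$ and a quark of zero momentum.

The vacuum quark line is $-\langle\bar\psi\psi\rangle/4N_c$ times the unit matrix. In the gauge $A^-=0$ the gluon propagator is $-id_{\alpha\beta}/l^2$, with

$$
d_{\alpha\beta}=g_{\alpha\beta}-\frac{n_\alpha l_\beta+l_\alpha n_\beta}{n\cdot l},\qquad \gamma^\alpha\gamma^\beta d_{\alpha\beta}=d^\alpha{}_\alpha=2 .
$$

No prescription for $1/(n\cdot l)$ is needed, since $n\cdot l=l^-$ is fixed and nonzero. The contribution to the time-ordered propagator is

$$
\frac{i\!\not\! l}{l^2}\,(ig)^2C_F\,\gamma^\alpha\,\frac{-\langle\bar\psi\psi\rangle}{4N_c}\,\gamma^\beta\,\frac{-id_{\alpha\beta}}{l^2}\,\frac{i\!\not\! l}{l^2}
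=\frac{i}{l^4}\,\frac{g^2C_F\langle\bar\psi\psi\rangle}{4N_c}\,d^\alpha{}_\alpha=-\frac{i\kappa}{l^4}. \tag{15}
$$

Comparison with $i\int ds\,\sigma(s)/(l^2-s)$ gives Eq. (6). Setting $d^\alpha{}_\alpha=3$ instead reproduces the known Landau-gauge mass function $4\pi\alpha_s|\langle\bar\psi\psi\rangle|/3p^2$ [12]. The gauge independence found in Ref. [10] thus does not extend to this moment, and the Wilson line selects the value 2.

One point remains. The term (7) is of relative order $s/Q^2$, and so are the emissions from the incoming quark that I dropped in deriving Eq. (4). I therefore recompute it from the full set of graphs in which the gluon carries the jet momentum, treating the condensate as is done for factorizable terms in light-cone sum rules [16]. The two amplitudes for $\gamma^*(q)+\text{quark}(k)\to\text{gluon}(l)+\text{quark}(0)$ add up to

$$
R^{\alpha\nu}u(k)=\Big[\frac{\gamma^\alpha\!\not\! l\,\gamma^\nu}{l^2}-\frac{\gamma^\nu\!\not\! q\,\gamma^\alpha}{q^2}\Big]u(k).
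$$

Because $\not\! l\,u=\not\! q\,u$, this vanishes when contracted with $l_\alpha$ or with $q_\nu$. The set is therefore gauge invariant by itself, and Feynman gauge may be used. The required identities are

$$
\gamma^\alpha\gamma_\alpha=4,\qquad \gamma^\alpha\!\not\! a\!\not\! b\,\gamma_\alpha=4\,a\cdot b,\qquad \gamma^\alpha\!\not\! q\,\gamma^\mu\gamma^\nu\!\not\! q\,\gamma_\alpha=4q^2g^{\mu\nu}.
$$

With $\bar R$ the Dirac conjugate of $R$, they give

$$
\begin{aligned}
\frac1{l^2}\,\bar u\,\bar R^{\alpha\mu}R_\alpha{}^{\nu}u
&=\frac4{l^4}\,\bar u\Big[\gamma^\mu\gamma^\nu-\frac{q^\nu\gamma^\mu\!\not\! q+q^\mu\!\not\! q\,\gamma^\nu}{q^2}+\frac{l^2}{q^2}\,g^{\mu\nu}\Big]u\\
&=\frac4{l^4}\,\bar u\,\hat\gamma^\mu\hat\gamma^\nu u+(\text{terms}\propto\bar uu),
\end{aligned} \tag{16}
$$

where $\hat\gamma^\mu=\gamma^\mu-q^\mu\!\not\! q/q^2$. The terms proportional to $\bar uu$ have no trace with the transversity projector, and what is left is manifestly conserved.

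Now $\hat\gamma^i=\gamma^i$ and $\hat\gamma^+=\frac12\gamma^+-(q^+/2q^-)\gamma^-$, while $\bar u\gamma^-=0$. The $+i$ component of Eq. (16) is therefore $2\,\bar u\gamma^+\gamma^iu/l^4$. This is exactly the handbag result with $d^\alpha{}_\alpha=2$. The dropped emissions do not contribute at this order, and Eq. (7) is confirmed without using the light-cone gauge.

Two-dimensional QCD at large $N_c$ tests both sum rules. Its condensate is nonzero in the chiral limit, yet the scalar part of its exact light-cone-gauge propagator is $m$ times a simple pole [17]. The zeroth moment of $\sigma$ is then $m$, as in Eq. (5). The first moment vanishes for $m\to0$, as Eq. (15) requires, because $d^\alpha{}_\alpha=0$ in two dimensions.

Several consequences follow. In the chiral limit $\sigma$ has zero integral but is not zero, so it must change sign. The condition $J_1\ge0$ discussed in Ref. [7] cannot hold, and any peak at a constituent mass must be cancelled by the rest of the spectrum. The sum rule $\sum_h\int dz\,M_h\tilde E^h=M_j-m$ of Ref. [9] reduces to $\sum_h\int dz\,M_h\tilde E^h=0$, the form associated with Jaffe and Ji [18], even in the broken vacuum. It therefore does not measure an order parameter.

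Neglecting $M^2/Q^2$, one has $\delta g_2=\delta g_T$, and the moments of Eq. (4) factorize:

$$
\int_0^1dx_B\,x_B^{\,N}\,\delta g_2=\frac1{2M}\sum_fe_f^2\int_0^1dx\,x^{N-1}h_1^f(x)\int_0^\infty ds\,\frac{\sigma(s)-m\,\delta(s)}{(1+s/Q^2)^N}. \tag{17}
$$

For $N=0$ the last integral vanishes at every $Q^2$. The JMC therefore preserve the Burkhardt–Cottingham sum rule whenever $\int dx\,h_1/x$ converges. For $N>0$ the constant $M_j-m$ of Eq. (1) is replaced by $N\kappa/Q^2$. At large $x_B$, for $h_1\propto(1-x)^\beta$, Eq. (7) replaces it by approximately $\beta\kappa/W^2$, and the correction has the sign of $h_1$.

For orientation, $\alpha_s=0.3$ and $\langle\bar\psi\psi\rangle=-(0.27\ \mathrm{GeV})^3$ give $\kappa\approx0.016\ \mathrm{GeV}^3$. The effective mass is then about 7 MeV for $N=2$ at $Q^2=5\ \mathrm{GeV}^2$, and about 12 MeV for $\beta=3$ at $W=2$ GeV. These values are roughly an order of magnitude below the 100 MeV used in Ref. [7], and they decrease with $Q^2$ and $W^2$.

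Equation (7) is the vacuum contribution of the current jet at lowest order in $\alpha_s$. It is not the complete $1/Q^2$ correction to $g_2$. Multiparton correlations in the target, including condensate graphs whose gluon is collinear to the target, enter at the same power and are not computed here. Nor have I included the soft exchanges with the target remnant that smear the jet function in Ref. [3]. Finally, these arguments do not fix the mean squared mass of the chirality-conserving function $J$ in Eq. (3), which remains a phenomenological input.
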